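\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathrm{d}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\zero}{\boldsymbol{0}}

\begin{document}
\title{On the number of infection peaks in the network SIR epidemic model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many times the infection curve of a node can change monotonicity in the susceptible-infected-recovered (SIR) model on a network of $n$ subpopulations. For interaction matrices of rank $1$ the answer is known to be two. We treat all other ranks. For two subpopulations and an arbitrary interaction matrix, we prove that the maximum is exactly four. For rank $2$ and general $n$, the maximum is finite but grows faster than linearly: for large $n$ it lies between $n^{3/2}$ and $2^{O(n^2)}$. For rank $3$ or more, no bound exists, even with only three subpopulations. Hence, the size and the rank of the network bound the number of peaks if and only if the rank is at most $2$.
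\end{abstract}

\begin{IEEEkeywords}
Network epidemic models, SIR model, multimodal infection curves, low-rank interaction matrices.
\end{IEEEkeywords}

\section{Introduction}
In the classical SIR model \cite{KM}, an epidemic has a single wave: once the fraction of infected individuals starts to fall, it never rises again. This is no longer true when the population consists of $n$ groups that infect one another at rates collected in an interaction matrix $A$. It is then natural to ask how many waves one group can undergo as an effect of the network alone, with no change in behavior and no loss of immunity.

The threshold and asymptotic properties of the network SIR model are well understood \cite{Mei,Bootsma}, but much less is known about its transient. Alutto, Cianfanelli, Como, and Fagnani found bimodal infection curves in two homogeneously mixing subpopulations \cite{CDC}. In \cite{ACCF}, which is the starting point of the present work, they proved that every infection curve changes monotonicity at most twice when $A$ has rank $1$. For higher rank, they reported a simulation with four nodes and three peaks. Their later paper \cite{NBF} proves unimodality of an aggregate curve under behavioral feedback, again for rank $1$. Examples of the effect of heterogeneity on peaks are discussed in \cite{Bootsma}, and multiple peaks in a nonlocal SIR model are constructed in \cite{Guan}. We know of no earlier upper bound beyond rank $1$, even for $n=2$.

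This paper removes the rank-$1$ assumption. First, we solve the two-node case: there are at most four changes of monotonicity, and four can occur. We also show that the bound of two from \cite{ACCF} remains valid for an explicit class of two-node models, which includes all those with $\det A\le0$. Second, we prove a bound depending only on $n$ for all matrices of rank $2$. Third, we disprove the natural extrapolation of the two-node result, namely at most $2n$ changes for rank $2$, and indeed every linear bound. Fourth, we show that there is no bound from rank $3$ on. The exact order of growth for rank $2$ is left open.

Section \ref{sec:model} presents the model, states the main theorem, and settles ranks larger than $2$. Section \ref{sec:two} is devoted to two subpopulations and Section \ref{sec:rank2} to rank-$2$ matrices. Open problems are collected in Section \ref{sec:concl}. The technical lemmas are proved in the appendices.

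\subsection{Notation}
The symbols $\one$, $\zero$, and $e_i$ stand for the all-one, the zero, and the $i$-th coordinate vector, and $[x]$ is the diagonal matrix with diagonal $x$. Vector inequalities are entry-wise. A real function has the \emph{pattern} $(+,-,+)$ if it takes these strict signs at three increasing times, and similarly for other patterns. Its number of \emph{sign changes} is the supremum of the integers $k$ for which it has an alternating pattern of length $k+1$ (zero for the zero function).

\section{Network SIR epidemic model}\label{sec:model}
Let $A\in\R_+^{n\times n}$ be the interaction matrix and $\gamma>0$ the recovery rate. The vectors $x$ and $y$ of susceptible and infected fractions obey
\begin{equation}\label{SIR}
\dot x=-[x]Ay\,,\qquad \dot y=[x]Ay-\gamma y\,,
\end{equation}
on $\mathcal S=\{(x,y)\in\R_+^{2n}:x+y\le\one\}$. The number $V(y_i)$ of \emph{changes of monotonicity} of the infection curve $y_i$ is the number of sign changes of $\dot y_i$ on $[0,+\infty)$. For $1\le r\le n$, let
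$$M(n,r)=\sup V(y_i)\,,$$
where the supremum is over all irreducible $A$ of rank $r$, all $\gamma>0$, all initial states in $\mathcal S$, and all nodes $i$. We recall what is known.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item[(i)] For irreducible $A$, solutions of \eqref{SIR} starting in $\mathcal S$ stay there, and $y(t)\to\zero$ as $t\to+\infty$.
\item[(ii)] $M(n,1)=2$ for every $n\ge2$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
For (i), see \cite{Mei}. For (ii), see \cite[Theorem 3 and Example 1]{ACCF}, together with Remark \ref{rem:red} below for $n>2$.
\end{IEEEproof}

Our main result covers the remaining ranks.

\begin{theorem}\label{th:main}
For the network SIR epidemic model \eqref{SIR}:
\begin{enumerate}
\item[(i)] $M(2,2)=4$;
\item[(ii)] $M(n,2)\le1+20\cdot10^n\,2^{n(n-1)/2}$ for every $n\ge2$;
\item[(iii)] $M(n,2)>2n$ for every $n\ge18$, and
$$M(n,2)\ge\sqrt{32/27}\;n^{3/2}-O(n)\,;$$
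\item[(iv)] $M(n,r)=+\infty$ whenever $3\le r\le n$.
\end{enumerate}
\end{theorem}

Point (i) follows from Theorem \ref{th:two} and Proposition \ref{prop:four}. Points (ii) and (iii) are proved in Section \ref{sec:rank2}, and point (iv) in Example \ref{ex:cycle}.

\begin{remark}\label{rem:red}
We use three elementary reductions.
\begin{enumerate}
\item[(a)] By rescaling time we may take $\gamma=1$. Since \eqref{SIR} is invariant under $(x,y,A)\mapsto(x/c,y/c,cA)$, we may allow any nonnegative initial state.
\item[(b)] A pattern of $\dot y_i$ consists of finitely many strict inequalities, so it survives small perturbations of $A$ and of the initial state.
\item[(c)] For $r\le n$, a product of nonnegative $n\times r$ and $r\times n$ matrices is a limit of positive matrices of rank exactly $r$, as one sees by perturbing the factors. By (b), any such product may be used to bound $M(n,r)$ from below. Padding the factors with zeros, an example of this form also serves for all larger $n$ and $r$.
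\end{enumerate}
\end{remark}

\begin{example}\label{ex:cycle}
Let $n=3$, $\gamma=1$, and let $A$ be the permutation matrix of a directed $3$-cycle. Take $y(0)=\eps e_1=\one-x(0)$. As $\eps\to0$, the function $y(t)/\eps$ converges with its derivative to $e^{(A-I)t}e_1$, uniformly on compact intervals. The first entry of this limit is
$$\tfrac13\big(1+2e^{-3t/2}\cos(\sqrt3\,t/2)\big)\,,$$
and its derivative at $t_j=2\pi j/\sqrt3$ is $(-1)^{j+1}e^{-3t_j/2}$. Hence $V(y_1)\to+\infty$ as $\eps\to0$. By Remark \ref{rem:red}(c), this proves Theorem \ref{th:main}(iv).
\end{example}

\section{The network SIR epidemic model with two subpopulations}\label{sec:two}
\subsection{Reduced dynamics}
In this subsection $n=2$, $\gamma=1$, and all entries of $A$, $x(0)$, and $y(0)$ are positive. Put
\begin{gather*}
X=A_{11}x_1,\quad Y=A_{11}y_1,\quad \xi=A_{12}x_2,\quad h=A_{12}y_2,\\
\mu=A_{21}/A_{11}>0\,,\qquad \nu=\det A/(A_{11}A_{12})\,.
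\end{gather*}
The forces of infection on the two nodes are $\lambda=Y+h>0$ and $\mu\lambda+\nu h>0$. Let
$$w=1-X,\quad W=w/X,\quad \theta=h/\lambda,\quad m=\mu+\nu w\,.$$
We have to study the sign of
\begin{equation}\label{phi}
\phi=\dot Y=X\lambda-Y=\lambda(\theta-w)=X(h-WY)\,.
\end{equation}
We take $s=-\log X$ as the independent variable, which is possible since $\dot s=\lambda>0$, and write a prime for $\de/\de s$. Then $w'=X$, $W'=1/X$, and
\begin{equation}\label{red}
\begin{gathered}
Y'=\phi/\lambda\,,\qquad h'=\xi(\mu+\nu\theta)-\theta\,,\\
\xi'=-\xi(\mu+\nu\theta)=-\xi(m+\nu\phi/\lambda)<0\,.
\end{gathered}
\end{equation}
At a zero of $\phi$ we have $w=\theta>0$, that is, $s>0$. Define
$$N=w+\lambda+\xi\,,\qquad T=(1+m)\xi-N\,.$$
From \eqref{red} we get $\lambda'=-w-\xi'$, and therefore
\begin{equation}\label{phi'}
N'=X-w\,,\qquad \phi'=XT+(\nu X\xi-1)\,\phi/\lambda\,.
\end{equation}

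The first lemma gives a necessary condition for a decline that follows a stationary point to come to an end.

\begin{lemma}\label{lem:K}
Suppose that $\phi(\sigma_0)=\phi(\sigma_1)=0$ and $\phi<0$ on $(\sigma_0,\sigma_1)$, where $\sigma_0<\sigma_1$. Then $\nu\xi(\sigma_1)>1$.
\end{lemma}
\begin{IEEEproof} See Appendix \ref{app:K}. \end{IEEEproof}

When $\nu>0$ and $s>0$, the quantities $w$, $m$, and $N$ are positive. We then compare $\xi$ with the value $\hat\xi$ that would make $T$ vanish. Let
\begin{gather*}
\hat\xi=\frac N{1+m}\,,\qquad k=\nu\hat\xi-1\,,\qquad \eta=-\frac{\hat\xi'}{\hat\xi}\,,\\
\hat\lambda=m\hat\xi-w=\mu\hat\xi+kw\,,\qquad S=\eta-m\,,\\
J=\nu(X\hat\lambda-Y)-\log(\xi/\hat\xi)\,,\qquad R=\hat\lambda S-J\,.
\end{gather*}
The function $R$ determines the direction in which $T$ crosses zero. Point (iii) below is the key estimate.

\begin{lemma}\label{lem:R}
Let $\nu>0$. In the range $s>0$:
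\begin{enumerate}
\item[(i)] $\eta=(kX+w)/N$ and $k'=-(1+k)\eta$;
\item[(ii)] at every zero of $T$, one has $\hat\xi=\xi$, $J=\nu\phi$, and $T'=NR/\lambda$;
\item[(iii)] if $k>0$ on $[s_1,s_*]$ and $R'(s_*)\ge0$, then $R(s_*)>-J(s_1)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof} See Appendix \ref{app:R}. \end{IEEEproof}

\subsection{A classification of the infection curves}
\begin{theorem}\label{th:two}
Let $n=2$, let $A$ be irreducible, and let the initial state be in $\mathcal S$. For $\{i,j\}=\{1,2\}$:
\begin{enumerate}
\item[(i)] $V(y_i)\le4$. Unless $y_i\equiv0$, there are finite times $0\le t_1\le t_2\le t_3\le t_4$ such that $y_i$ is strictly increasing on $[t_1,t_2]$ and $[t_3,t_4]$, and strictly decreasing on $[0,t_1]$, $[t_2,t_3]$, and $[t_4,+\infty)$;
\item[(ii)] if $x_j(0)\det A\le\gamma A_{ii}$, then $V(y_i)\le2$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
We may take $i=1$ and $\gamma=1$.

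(i) If $V(y_1)\ge5$, then $\dot y_1$ has the pattern $(+,-,+,-,+)$. By Remark \ref{rem:red}(b), we may assume that $A$, $x(0)$, and $y(0)$ are positive. Let $I_1,I_2,I_3$ be the connected components of $\{s:\phi(s)\ne0\}$ containing the second, third, and fourth point of the pattern. They are bounded open intervals at whose endpoints $\phi$ vanishes, so they lie in $\{s>0\}$. Lemma \ref{lem:K}, applied to $I_3$, gives $\nu>0$ and $\nu\xi>1$ on $I_3$.

By \eqref{phi'}, there is a positive integrating factor $\rho$ such that $(\rho\phi)'=\rho XT$. Let $s_1$ and $s_3$ minimize $\rho\phi$ on $I_1$ and $I_3$, and let $s_2$ maximize it on $I_2$. At these three points $T=0$, and $T'(s_2)\le0\le T'(s_3)$. By Lemma \ref{lem:R}(ii),
$$J(s_1)<0\,,\qquad R(s_2)\le0\le R(s_3)\,,\qquad k(s_3)>0\,.$$
By Lemma \ref{lem:R}(i), $k'=-w/N<0$ at every zero of $k$. Hence $k>0$ on all of $[s_1,s_3]$.

Since $R(s_2)\le R(s_3)$, the minimum of $R$ on $[s_2,s_3]$ is attained at some $s_*<s_3$. There $R(s_*)\le0$ and $R'(s_*)\ge0$. But Lemma \ref{lem:R}(iii) gives $R(s_*)>-J(s_1)>0$, a contradiction. Thus $V(y_1)\le4$. The description of the shape follows because $y_1$ is analytic, nonnegative, and tends to $0$.

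(ii) If $V(y_1)\ge3$, then $\dot y_1$ has the pattern $(+,-,+)$. We can make the data positive while keeping both the pattern and the hypothesis. Indeed, if $A_{11}=0$ then $\det A<0$, which is an open condition. If $A_{11}>0$, we first decrease $x_2(0)$ slightly, if needed, to make the hypothesis strict. Lemma \ref{lem:K} now gives $x_2(t)\det A/A_{11}=\nu\xi>1$ at some time $t$. This is impossible, since $0<x_2(t)\le x_2(0)$.
\end{IEEEproof}

\subsection{Occurrence of four changes of monotonicity}
\begin{proposition}\label{prop:four}
There are a positive $2\times2$ matrix $A$ of rank $2$ and an initial state in $\mathcal S$ for which $\dot y_1$ has the pattern $(-,+,-,+,-)$.
\end{proposition}
\begin{IEEEproof}
For small $\tau,\delta>0$, let $\eps=\tau^5$, $K=\tau^5+\tau^6$, $\gamma=1$, and
\begin{gather*}
A=\begin{pmatrix}1&1\\ \delta\eps&\delta(1+K+\eps)\end{pmatrix},\\
x(0)=(1-\delta,\,1/\delta)\,,\qquad y(0)=(\eps/2,\,0)\,.
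\end{gather*}
This initial state is allowed by Remark \ref{rem:red}(a). In the variables $X=x_1$, $Y=y_1$, $h=y_2$, and $\delta x_2$, the system depends smoothly on $\delta$ up to $\delta=0$. There $\delta x_2\equiv1$, and
$$\dot X=-X\lambda\,,\qquad\dot Y=X\lambda-Y\,,\qquad\dot h=\eps\lambda+Kh\,,$$
with $X(0)=1$. It suffices to show that, for some $\tau$, the function $\dot Y$ of this limit system has the pattern $(+,-,+)$ at positive times. This pattern then persists for small $\delta>0$. The first and last signs are supplied by $\dot y_1(0)=-\delta\eps/2$ and by $y_1(t)\to0$.

In the limit system $h$ is strictly increasing, so $s=-\log X$ ranges over $[0,+\infty)$. Integrating $h'=\eps+K\theta=\eps+K(Y'+w)$ gives $h=\eps s+K(Y-\eps/2+s-w)$. Then \eqref{phi} yields
\begin{equation}\label{Yprime}
Y'=\frac X\lambda\big(g-(W-K)(Y-\eps)\big)\,,
\end{equation}
where $g=K\eps/2+K(s-w)-\eps(W-s)$. Put $s=\tau^2\sigma$ with $0\le\sigma\le2$. Both $s-w$ and $W-s$ equal $s^2/2+O(s^3)$, so that, uniformly in $\sigma$,
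$$g=\tau^{10}\,\frac{1+\sigma^2}2+O(\tau^{11})\,,\quad W-K=\tau^2\sigma+O(\tau^4)\,.$$
Wherever $\eps\le Y\le2\eps$, equation \eqref{Yprime} gives $Y'\le(g+K\eps)/\eps=O(\eps)$. As $s\le2\tau^2$, it follows that $0<Y<2\eps$ throughout, for small $\tau$. Also $h\le(\eps+K)s\le\eps$, and hence $\lambda\le3\eps$.

Let $z=\tau^{-8}(Y-\eps)$, so that $|z|\le\tau^{-3}$. For $1/4\le\sigma\le2$, equation \eqref{Yprime} reads $\de z/\de\sigma=\kappa_\tau(f_\tau-z)$, with
\begin{gather*}
\kappa_\tau=\frac{\tau^2X(W-K)}\lambda\ge\frac1{13\tau}\,,\\
f_\tau=\frac{\tau^{-8}g}{W-K}=\frac{\sigma+\sigma^{-1}}2+O(\tau)\,.
\end{gather*}
By variation of constants, $z(\sigma)$ is a weighted average of $z(1/4)$ and of the values of $f_\tau$ on $[1/4,\sigma]$. For $0<d<\sigma-1/4$, the total weight outside $[\sigma-d,\sigma]$ is at most $e^{-d/(13\tau)}$. Hence $z(\sigma)\to(\sigma+\sigma^{-1})/2$ as $\tau\to0$, for each $\sigma$ in $(1/4,2]$. The limits at $\sigma=1/2,1,2$ are $5/4,1,5/4$, while $z(0)<0$. So $z(0)<z(1/2)>z(1)<z(2)$ for small $\tau$, which gives the required pattern.
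\end{IEEEproof}

\begin{remark}
Restarting this solution at later times produces every shape allowed by Theorem \ref{th:two}(i). If a local maximum at $t=0$ counts as a peak, as in \cite{ACCF}, the largest number of peaks with two nodes is three, at most two of which occur at positive times.
\end{remark}

\section{The network SIR epidemic model with rank-$2$ interaction matrices}\label{sec:rank2}
Let $A_{ij}=a_i^Tb_j$ with $a_i,b_j\in\R^2$. As is customary for separable mixing \cite{Bootsma}, we pass to the cumulative variable $u(t)=\sum_jb_j\int_0^ty_j$. We have $x_j=x_j(0)e^{-a_j^Tu}$, and $x_j+y_j+\gamma\int_0^ty_j$ is constant. Hence $u$ solves the planar system $\dot u=\Phi(u)$, $u(0)=\zero$, where
\begin{equation}\label{planar}
\Phi(u)=\sum_{j=1}^nb_j\Big(y_j(0)+x_j(0)\big(1-e^{-a_j^Tu}\big)\Big)-\gamma u\,.
\end{equation}

\subsection{A uniform upper bound}
We use Khovanskii's theorem \cite[Chapter 1]{Kh} in the following form. If $P_1$ and $P_2$ are real polynomials of degrees at most $d_1$ and $d_2$ in $u_1,u_2,e^{-a_1^Tu},\dots,e^{-a_n^Tu}$, then the system $P_1=P_2=0$ has at most
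\begin{equation}\label{Khov}
d_1d_2\,(1+d_1+d_2)^n\,2^{n(n-1)/2}
\end{equation}
solutions in $\R^2$ with nonsingular Jacobian. The passage from the trajectory to such a system is a version of Khovanskii's Rolle argument \cite{Kh}. The first step, which differentiates the rate of new infections, is the one used for rank $1$ in \cite{ACCF}.

\begin{IEEEproof}[Proof of Theorem \ref{th:main}(ii)]
Suppose that $V(y_i)\ge Z+1$. By Remark \ref{rem:red}(b), we may assume $y(0)>\zero$. Row $i$ of $A$ is nonzero, so after a change of basis $a_i=e_1$. Then $\dot u_1=(Ay)_i>0$. With $\mathcal L=\Phi\cdot\nabla$ and $\psi=\mathcal L\Phi_1-\Phi_1^2$, we have
$$\frac{\de}{\de t}\big(e^{\gamma t}\dot y_i\big)=e^{\gamma t}x_i\,\psi(u)\,.$$
So $\psi(u(t))$ has alternating signs at some times $0<t_0<\dots<t_Z$.

The arc $\Gamma=u([0,t_Z+1])$ is the graph of a function of $u_1$ over an interval $[0,\beta]$. Choose an open ellipse $E$ that lies in the strip $\{0<u_1<\beta\}$ and contains $u([t_0,t_Z])$. Let $\Psi=q\psi$, where $q$ is a quadratic polynomial positive exactly on $E$. By Sard's theorem, there is a regular value $\delta$ of both $\Psi$ and $\Psi\circ u$ with $0<\delta<\min_j|\Psi(u(t_j))|$. Since $\Psi=0$ on $\partial E$, the set $C=\{u\in E:\Psi(u)=\delta\}$ is a finite union of disjoint smooth closed curves. It meets $\Gamma$ transversally, in finitely many and at least $Z$ points.

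Orient $C$ by the vector $(-\partial_2\Psi,\partial_1\Psi)$. Each component of $C$ stays in the strip, so it crosses $\Gamma$ alternately upwards and downwards. As $\Phi$ is tangent to $\Gamma$ and points to the right, $\mathcal L\Psi$ is positive at upward crossings and negative at downward ones. Hence $\mathcal L\Psi$ changes sign on at least $Z$ disjoint open arcs of $C$. If $\delta'$ is a sufficiently small regular value of $\mathcal L\Psi|_C$, the system
$$\Psi=\delta\,,\qquad\mathcal L\Psi=\delta'$$
therefore has at least $Z$ solutions with nonsingular Jacobian. By \eqref{planar}, its degrees are at most $4$ and $5$. Now \eqref{Khov} gives $Z\le20\cdot10^n\,2^{n(n-1)/2}$.
\end{IEEEproof}

\subsection{Superlinearly many peaks}
The lower bound uses two groups of nodes. The first group bends the trajectory of the planar system while keeping $\dot u_1$ exactly constant. The second adds a small perturbation whose sign depends on the position of the trajectory. The numbers of oscillations contributed by the two groups multiply. We begin with a class of planar systems that can be realized by \eqref{SIR}.

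\begin{lemma}\label{lem:real}
Let $L$ be a $2\times2$ matrix with nonnegative off-diagonal entries, let $c>\zero$, and let $a_j,b_j\in\R_+^2$ for $3\le j\le n$. Suppose that $u$ solves
\begin{equation}\label{class}
\dot u=c+Lu+\sum_{j=3}^nb_j\big(1-e^{-a_j^Tu}\big)\,,\qquad u(0)=\zero\,,
\end{equation}
on $[0,\bar t\,]$, and that $\dot u_1-1$ has at least $Z$ sign changes in $(0,\bar t\,)$. Then $M(n,2)\ge Z-1$.
\end{lemma}
\begin{IEEEproof} See Appendix \ref{app:real}. \end{IEEEproof}

\begin{proposition}\label{prop:probe}
Let $\chi(t)=\sum_{l=1}^p\omega_le^{-r_lt}$ with $\omega_l,r_l>0$, and let
$$P(t)=\sum_{j=1}^qd_j\,e^{-\alpha_jt-\beta_j\chi(t)}\,,$$
with $d_j,\alpha_j\in\R$ and $\beta_j\ge0$. If $P$ has at least $Z$ sign changes in $(0,+\infty)$, then $M(p+q+2,2)\ge Z-1$.
\end{proposition}
\begin{IEEEproof}
Fix $\bar t$ such that $P$ has at least $Z$ sign changes in $(0,\bar t\,)$. Fix $\ell>-\dot\chi(0)$ and put $v(t)=\ell t+\chi(t)-\chi(0)$. After renaming $d_j$ and $\alpha_j$, we have $P=\sum_jd_je^{-\alpha_jt-\beta_jv}$. The system
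\begin{equation}\label{base}
\dot u_1=1+u_2-v(u_1)\,,\qquad\dot u_2=\dot v(u_1)
\end{equation}
has the solution $u=(t,v(t))$. It is of the form \eqref{class}, with
$$c=\begin{pmatrix}1\\ \dot v(0)\end{pmatrix},\qquad L=\begin{pmatrix}-\ell&1\\0&0\end{pmatrix},$$
and with the $p$ terms $\omega_l(1,r_l)^T(1-e^{-r_lu_1})$.

Let $a>\max_j|\alpha_j|$ be large. For $1\le j\le q$, set $b_j=(d_j/a)e_1$ if $d_j\ge0$, and $b_j=|d_j|e_2$ otherwise. Define
$$\Pi(u)=\sum_{j=1}^qb_j\,e^{-(a+\alpha_j)u_1-\beta_ju_2}\,,$$
and add $\eps(\kappa e_1-\Pi(u))$ to the right-hand side of \eqref{base}, with $\kappa\in\R$ to be chosen. For small $\eps>0$, the new system is again of the form \eqref{class}, with $p+q$ terms, and its solution exists on $[0,\bar t\,]$.

Let $U=\partial u/\partial\eps$ at $\eps=0$, and let $\pi(t)=\Pi(t,v(t))$. Then
$$\dot U_1=U_2-\dot vU_1+\kappa-\pi_1\,,\qquad\dot U_2=\ddot vU_1-\pi_2\,.$$
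Differentiating the first equation and using the choice of $b_j$, we get
$$\ddot U_1+\dot v\,\dot U_1=-\dot\pi_1-\pi_2=e^{-at}\big(P(t)+O(1/a)\big)\,,$$
uniformly on $[0,\bar t\,]$. Since $\dot U_1(0)=\kappa-\pi_1(0)$, we can choose $\kappa$ so that $\dot U_1(\bar t\,)=0$. Then
$$\dot U_1(t)=-\int_t^{\bar t}e^{v(s)-v(t)-as}\big(P(s)+O(1/a)\big)\,\de s\,,$$
so that $ae^{at}\dot U_1(t)\to-P(t)$ as $a\to+\infty$, for each $t<\bar t$. Fix $a$ so large that $\dot U_1$ has at least $Z$ sign changes in $(0,\bar t\,)$. For small $\eps$, so does $\dot u_1-1=\eps\dot U_1+O(\eps^2)$, and Lemma \ref{lem:real} applies.
\end{IEEEproof}

It remains to find $\chi$ and $P$ with few terms and many sign changes. We combine two classical tools: Gaussian quadrature \cite[Chapter 3]{Szego} and composition with a Chebyshev polynomial.

\begin{theorem}\label{th:lower}
Let $p,d\ge1$ be integers and $n=p+\binom{d+2}2+2$. Then
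$$M(n,2)\ge(2p-1)d-1\,.$$
\end{theorem}
\begin{IEEEproof}
For $t>0$, let
$$\chi_0(t)=-\log(1-e^{-t})=\int z^{t-1}\,\de\varpi(z)\,,$$
where the finite measure $\varpi$ has mass $e^{-k}/k$ at $z=e^{-k}$ for every $k\ge1$. The $p$-point Gaussian quadrature of $\varpi$ has distinct nodes in $(0,1)$ and positive weights, and is exact for polynomials of degree at most $2p-1$. Applied to $z^{t-1}$, it gives a sum $\chi(t)=\sum_{l=1}^p\omega_le^{-r_lt}$, with $\omega_l>0$ and distinct $r_l>0$, that equals $\chi_0$ at $t=1,\dots,2p$.

A nontrivial linear combination of the $2p$ functions $e^{-r_lt}$ and $te^{-r_lt}$ has at most $2p-1$ real zeros. So the map $(\omega,r)\mapsto(\chi(1),\dots,\chi(2p))$ has invertible Jacobian. After a small change of $(\omega,r)$, the function
$$f(t)=e^{-\chi(t)}-e^{-\chi_0(t)}=e^{-\chi(t)}+e^{-t}-1$$
therefore has alternating strict signs at $t=1,\dots,2p$.

Let $0<\delta<\min_{1\le j\le2p}|f(j)|$ and $P=T_d(f/\delta)$, where $T_d$ is the Chebyshev polynomial of degree $d$. On each of the $2p-1$ intervals $[j,j+1]$, the function $f/\delta$ passes from one side of $[-1,1]$ to the other, and hence across the $d$ simple roots of $T_d$. So $P$ has at least $(2p-1)d$ sign changes. On the other hand, $P$ is a polynomial of degree $d$ in $e^{-t}$ and $e^{-\chi}$, so it has at most $\binom{d+2}2$ terms. The claim follows from Proposition \ref{prop:probe}.
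\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}(iii)]
Taking $d=2$ and $p=n-8$ gives $M(n,2)\ge4n-35$, which exceeds $2n$ for $n\ge18$. Taking $d=\lfloor\sqrt{2n/3}\rfloor$, so that $p=2n/3+O(\sqrt n)$, gives the asymptotic bound.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}
We have determined for which sizes and ranks the number of changes of monotonicity of an infection curve is bounded. There is an absolute bound for rank $1$, a bound that necessarily depends on $n$ for rank $2$, and no bound for larger rank. For two subpopulations the optimal bound is four.

Our bounds on $M(n,2)$ are far apart, and we have not decided whether its growth is polynomial. The oscillations in our constructions have small amplitude, so it would also be of interest to count only waves of a prescribed relative height. Finally, Example \ref{ex:cycle} relies on nonreal eigenvalues, and it leaves open the case of symmetric matrices of rank larger than $2$.

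\appendices
\section{Proof of Lemma \ref{lem:K}}\label{app:K}
Let $Y_1=Y(\sigma_1)$, $\xi_1=\xi(\sigma_1)$, and $E=h-WY_1$. The function $Y$ is strictly decreasing on $[\sigma_0,\sigma_1]$, and $h=WY$ at both endpoints. Hence $E(\sigma_0)>0=E(\sigma_1)$, and $E'(\sigma)<0$ for some $\sigma$ in $(\sigma_0,\sigma_1)$. Moreover $XE'=Xh'-Y_1$, and by \eqref{phi} its value at $\sigma_1$ is $\phi'(\sigma_1)\ge0$. Therefore
\begin{equation}\label{Xh}
X(\sigma)h'(\sigma)<Y_1\le X(\sigma_1)h'(\sigma_1)\,.
\end{equation}
In particular, $h'(\sigma_1)>0$. Again by \eqref{phi},
$$\theta(\sigma)<w(\sigma)<w(\sigma_1)=\theta(\sigma_1)\,.$$
Suppose that $\nu\xi_1\le1$. Since $\xi(\sigma)>\xi_1$ and $\mu+\nu\theta>0$, equation \eqref{red} gives
$$h'(\sigma)\ge\mu\xi_1+(\nu\xi_1-1)\theta(\sigma)\ge h'(\sigma_1)>0\,.$$
As $X(\sigma)>X(\sigma_1)$, this contradicts \eqref{Xh}.

\section{Proof of Lemma \ref{lem:R}}\label{app:R}
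We repeatedly use $m'=\nu X$ and $\nu N=(1+m)(1+k)$.

(i) By \eqref{phi'},
$$\eta=\frac{\nu X}{1+m}-\frac{X-w}N=\frac{kX+w}N\,,$$
and $k'=\nu\hat\xi'=-(1+k)\eta$.

(ii) We have $T=(1+m)(\xi-\hat\xi)$ and $\hat\lambda=N-w-\hat\xi$. So $T=0$ implies $\hat\xi=\xi$, $\hat\lambda=\lambda$, and $J=\nu\phi$. By \eqref{red}, at such a point
$$T'=(1+m)\,\xi\,(\eta-m-\nu\phi/\lambda)=NR/\lambda\,.$$

(iii) On $[s_1,s_*]$ we have $k>0$, hence $\eta>0$ and $k'<0$. We proceed in three steps.

\emph{Step 1: identities.} From $\hat\lambda'=\eta\hat\xi-w$ we get $(X\hat\lambda)'=X\hat\xi S$. From \eqref{red} we get $(\nu Y+\log(\xi/\hat\xi))'=S$. Hence $J'=(kX-w)S$. Define
$$Q=kwS-J\,,\qquad F=S+(kS)'\,,\qquad D=S'-\eta S\,.$$
Then
\begin{gather}
R=Q+\mu\hat\xi S\,,\quad Q'=wF\,,\quad R'=wF+\mu\hat\xi D\,,\label{RQ}\\
F=(1-\eta)S+kD\,.\label{FS}
\end{gather}
Differentiating $N\eta=kX+w=X(k+W)$ gives
\begin{equation}\label{eta'}
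N\eta'=X\big(1-k-\eta(2+k-W)\big)\,.
\end{equation}
Substituting this into $D=\eta'-\eta^2-\nu X+m\eta$, we find
\begin{equation}\label{D}
ND=m(w-X)-2kX-2(1+k)X\eta\,.
\end{equation}
Next,
\begin{align*}
m+(km)'&=\mu+\nu(w+kX)-(1+k)m\eta\\
&=\mu+(1+k)\eta\,,
\end{align*}
so that $F=k\eta'-k\eta-(1+k)\eta^2-\mu$. By \eqref{eta'}, this becomes
\begin{equation}\label{FG}
F=\frac{kX}N(1-G)-\mu=\frac{kX}N(1-H)\,,
\end{equation}
where
\begin{align*}
G&=W+2k+\eta\,(3+2k+W/k)\,,\\
H&=G+\frac{\mu(1+m)(1+1/k)}{\nu X}\,.
\end{align*}

\emph{Step 2: wherever $G<1$, one has $\eta<1$, $D<0$, and $H'>0$.} Indeed, $G<1$ implies $W<1$ and $2k+\eta(3+2k)<1$. Thus $\eta<1$. Also $w<X$, so $D<0$ by \eqref{D}. Moreover, $\eta'>0$ by \eqref{eta'}, and $2(1+k)\eta<1-\eta$. Since $W/k$ is increasing and $W'>1$,
$$G'>W'-2(1+k)\eta(1+\eta)>1-(1-\eta^2)>0\,.$$
Finally, $H-G$ is a product of positive increasing factors, so $H'>0$.

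\emph{Step 3: conclusion.} By \eqref{D}, $\hat\xi D<mw/(1+m)<w$. With \eqref{RQ} and \eqref{FG}, this gives
$$R'<w(F+\mu)=wkX(1-G)/N\,.$$
So $R'(s_*)\ge0$ forces $G(s_*)<1$. Then $D(s_*)<0$ by Step 2, and \eqref{RQ} yields $F(s_*)>0$, that is, $H(s_*)<1$.

Since $G<H$, Step 2 shows that $H'>0$ wherever $H=1$. Hence $H<1$ on all of $[s_1,s_*]$. On this interval we therefore have $F>0$, $D<0$, and $\eta<1$, so that $S>0$ by \eqref{FS} and $Q'>0$ by \eqref{RQ}. It follows that
$$R(s_*)>Q(s_*)\ge Q(s_1)>-J(s_1)\,.$$

\section{Proof of Lemma \ref{lem:real}}\label{app:real}
For large $\gamma$, the matrix $L+\gamma I$ is nonnegative and invertible, and $(L+\gamma I)^{-1}c=c/\gamma+O(\gamma^{-2})$ is positive. Let $b_1,b_2$ be the columns of $L+\gamma I$. For $\delta>0$, let $a_1=\delta e_1$, $a_2=\delta e_2$, and $A_{ij}=a_i^Tb_j$. Take
$$x_1(0)=x_2(0)=\frac1\delta\,,\qquad\begin{pmatrix}y_1(0)\\y_2(0)\end{pmatrix}=(L+\gamma I)^{-1}c\,,$$
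and $x_j(0)=1$, $y_j(0)=0$ for $j\ge3$.

As $\delta\to0$, the field \eqref{planar} converges to the one in \eqref{class}, with its derivatives, uniformly on compact sets. So its solution $u^\delta$ converges to $u$ in $C^1[0,\bar t\,]$. Since $\dot y_1=e^{-\delta u_1^\delta}\dot u_1^\delta-\gamma y_1$, the function $\gamma y_1(t)$ converges to
$$\gamma e^{-\gamma t}y_1(0)+\int_0^t\gamma e^{-\gamma(t-s)}\dot u_1(s)\,\de s\,.$$
As $\gamma\to+\infty$, this tends to $\dot u_1(t)$ for every $t$ in $(0,\bar t\,)$. Choosing first $\gamma$ large and then $\delta$ small, we find that $\gamma y_1-1$ has at least $Z$ sign changes. The mean value theorem gives $V(y_1)\ge Z-1$, and Remark \ref{rem:red} completes the proof.

\end{document}
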